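# The Learning Coefficient of Overparametrized Weighted Automata and Stochastic Grammars

Claude

*Autonomous unpublished manuscript*

*Abstract*—We consider Bayesian inference for weighted automata on strings and trees when the model has more hidden states than the source of the data. Such models are singular. The logarithmic term of their marginal likelihood is then set by the learning coefficient, also called the real log canonical threshold, and not by the number of parameters. We determine this coefficient and its multiplicity in closed form, for every model order and every nonzero realizable target, over any ranked alphabet whose arities sum to at least two. The proof attaches to each nearly optimal automaton a convex body of states that is almost invariant under the transitions and almost invisible at the output. We then obtain the learning coefficient of edge-emitting hidden Markov models and of stochastic context-free grammars with observed tree structure. It is eventually linear in the number of states, although the number of parameters grows quadratically or faster. In contrast with deep linear networks, it can be strictly smaller than half the codimension of the set of true parameters.

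## I. INTRODUCTION

Weighted automata are a basic model of sequential and hierarchical data. On strings, they include hidden Markov models and coincide with linear second-order recurrent networks [1]. On trees [2], they include recursive multilinear networks and context-free grammars with latent states [3]. The number of states is rarely known in advance. One common approach is to fit several sizes and compare them by Bayesian evidence [4].

The usual Bayesian information criterion (BIC) is not valid for this comparison, because the true parameters form a singular algebraic set. Watanabe showed that half the number of parameters must be replaced by a *learning coefficient* $\lambda$, and that a *multiplicity* $m$ contributes a $\log\log$ term [5], [6]. These two numbers are also the input to the singular BIC of Drton and Plummer [7].

Exact values are known for a limited number of model families; see [8] for a survey. They include reduced-rank regression [9], general Markov models on a fixed tree [10], and deep linear networks [11]. For the last family, Pepin Lehalleur and Rimányi proved that $\lambda$ is half the codimension of the set of true parameters [12]. In all of these models, each layer or edge has its own parameters.

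Much less is known when the same transitions are applied repeatedly. For hidden Markov models with state emissions, there are upper bounds on $\lambda$ [13] and posterior concentration results [14]. For stochastic grammars, the variational free energy has been analyzed [15]. To our knowledge, the learning coefficient of overparametrized weighted automata, on strings or on trees, has not been determined.

In this paper, we solve this problem. Our contributions are as follows.

1. We compute $(\lambda,m)$ for weighted automata over a ranked alphabet. No genericity is assumed, and the answer depends on the target only through its minimal number of states.
2. We do the same for stochastic grammars under a positive prior. For an edge-emitting hidden Markov model with $k$ letters, $n$ states and true order $r$, the result is $\lambda=((k-1)rn+r-1)/2$.
3. We exhibit a regime, specific to trees, in which the codimension rule of [12] fails.

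Our method is a quantitative form of Kalman's decomposition into reachable and unobservable parts [16]. Counting invariant lattices by their elementary divisors is a standard device in $p$-adic integration [17], and we use invariant convex bodies in a similar way. No resolution of singularities is needed.

We use the following notation. We write $u_+=\max(u,0)$, $\mathbf 1$ for the all-ones vector, and $e_i$ for the standard basis vectors. The absolutely convex hull of a set consists of its linear combinations whose coefficients have $\ell^1$ norm at most one. The symbols $C$, $\lesssim$ and $\asymp$ involve positive constants that may change from line to line. They may depend on the model, the target and the prior, but not on $\varepsilon$, on the parameter $w$, or on the exponents $x$ introduced below.

## II. AUTOMATON AND OBSERVATION MODELS

Let $\Sigma$ be a finite alphabet in which each symbol $\sigma$ has an arity $d_\sigma\ge0$. Trees have the form $t=\sigma(t_1,\dots,t_{d_\sigma})$. Symbols of arity zero are leaves and have height one. Strings correspond to alphabets with arities zero and one. We put

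$$\kappa(z)\triangleq\sum_{\sigma\in\Sigma}z^{d_\sigma},$$

and assume throughout that $|\Sigma|\ge2$ and $\sum_\sigma d_\sigma\ge2$.

An automaton $w$ with $n$ states and $p\ge1$ outputs consists of a $d_\sigma$-linear map $T_\sigma:(\mathbb R^n)^{d_\sigma}\to\mathbb R^n$ for each symbol, and a linear map $\Omega:\mathbb R^n\to\mathbb R^p$. For a leaf, $T_\sigma$ is a vector. The state and the output of a tree are

$$v_w(\sigma(t_1,\dots,t_d))=T_\sigma(v_w(t_1),\dots,v_w(t_d)),\qquad y_w(t)=\Omega\, v_w(t). \tag{1}$$

A matrix $g\in GL_n$ acts by $T_\sigma\mapsto gT_\sigma(g^{-1}\cdot,\dots,g^{-1}\cdot)$ and $\Omega\mapsto\Omega g^{-1}$. This action, written $g\cdot w$, leaves $y_w$ unchanged.

A *context* $c$ is a tree in which one leaf is replaced by a hole. By (1), it defines a linear map $\Gamma_{w,c}$ from the state at the hole to the state at the root.

The target $y^0\not\equiv0$ is computed by an automaton $w^0=(T^0,\Omega^0)$ with the smallest possible number $r\le n$ of states. We write $v^0$ and $\Gamma^0_c$ for its states and context maps. Minimality has two standard consequences [2], [18]:

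- **(R)** The states $v^0(t)$ span $\mathbb R^r$.
- **(O)** If $\Omega^0\Gamma^0_c\xi=0$ for every context $c$, then $\xi=0$.

Indeed, one could otherwise restrict to the span in (R), or take the quotient by the common kernel in (O).

Let $w^*=w^0\oplus0$ be the $n$-state automaton obtained by padding $w^0$ with zeros. The indices $1,\dots,r$ are called *true*. The other $q\triangleq n-r$ indices are called *surplus*.

In the regression model, an observation is a random tree $t$ together with $y^0(t)$ plus standard Gaussian noise. The law of $t$ is known, and its support $\mathcal D$ is finite and contains all trees of height at most $n+r$. The Kullback–Leibler divergence from the truth to the model then satisfies

$$K(w)\asymp\sum_{t\in\mathcal D}\|y_w(t)-y^0(t)\|^2. \tag{2}$$

The prior density $\varphi$ is bounded and has compact support $W$. It is bounded away from zero near $w^*$, for some choice of the minimal automaton $w^0$.

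The learning coefficient and its multiplicity are characterized by [6]

$$V(\varepsilon)\triangleq\int_{K(w)\le\varepsilon^2}\varphi(w)\,dw\;\asymp\;\varepsilon^{2\lambda}\left(\log\frac1\varepsilon\right)^{m-1},\qquad\varepsilon\to0. \tag{3}$$

We prove (3) directly.

## III. LEARNING COEFFICIENT OF WEIGHTED AUTOMATA

### A. Surplus States

A surplus state is harmless if it is never reached, or if it never affects the output. At accuracy $\varepsilon$ there are intermediate options: the state may be reached with amplitude $\varepsilon^x$ and read with gain $\varepsilon^{1-x}$, for any $x\in[0,1]$. The following quantities measure the cost of these options:

$$c_j\triangleq\frac{\kappa^{(j)}(r)}{j!},\qquad A\triangleq c_0-r,\qquad B\triangleq rc_1+p-r,\qquad D\triangleq rc_0+rp-r^2, \tag{4}$$

$$\psi(x)\triangleq q\,[Ax+B(1-x)]+r\sum_{j\ge2}c_j\,q^j\,(1-jx)_+. \tag{5}$$

Here $c_j$ counts the ways to choose a symbol, mark $j$ of its arguments, and assign a true index to each remaining argument. Our assumptions on $\Sigma$ give $A\ge1$, $B\ge1$ and $c_1\ge2$.

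### B. Boxes in Parameter Space

Fix $\varepsilon\in(0,1)$ and a vector $x\in[0,1]^q$ indexed by the surplus states. Define

$$(\alpha_i,\beta_i)\triangleq\begin{cases}(0,1),&i\text{ true},\\ (x_i,x_i),&i\text{ surplus},\end{cases}\qquad a_i\triangleq\varepsilon^{\alpha_i},\quad b_i\triangleq\varepsilon^{\beta_i}.$$

Note that $\varepsilon\le b_i\le a_i\le1$. We give each entry $\eta$ of an automaton a *width*

$$\delta_\eta\triangleq\begin{cases}\min\{1,\ b_l/(a_{i_1}\cdots a_{i_d})\},&\text{for the entry }T_\sigma(e_{i_1},\dots,e_{i_d})_l,\\ \varepsilon/a_i,&\text{for an entry of }\Omega e_i.\end{cases} \tag{6}$$

The corresponding box is

$$\mathcal B_C(\varepsilon,x)\triangleq\{w:\ |w_\eta-w^*_\eta|\le C\delta_\eta\text{ for all }\eta\}.$$

For changes of basis we use the widths $\gamma_{li}\triangleq\min\{1,b_l/a_i\}$.

Grouping the entries by their number $j$ of surplus arguments gives

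$$\prod_\eta\delta_\eta\Big/\prod_{l,i}\gamma_{li}=\varepsilon^{F(x)}, \tag{7}$$

where, with all indices ranging over the surplus states,

$$\begin{aligned}F(x)={}&D+\sum_l[Ax_l+B(1-x_l)]+(c_1-1)\sum_{l,i}(x_l-x_i)_+\\&+\sum_{j\ge2}c_j\sum_{i_1,\dots,i_j}\Big[r(1-x_{i_1}-\dots-x_{i_j})_++\sum_l(x_l-x_{i_1}-\dots-x_{i_j})_+\Big].\end{aligned} \tag{8}$$

In detail, the contributions to the exponent are:

- $c_0(r+\sum_lx_l)$ from the entries with $j=0$;
- $c_1[r\sum_i(1-x_i)+\sum_{l,i}(x_l-x_i)_+]$ from those with $j=1$;
- the second line of (8) from those with $j\ge2$;
- $p[r+\sum_i(1-x_i)]$ from $\Omega$.

From these we subtract the exponent of $\prod\gamma_{li}$, which is $r^2+r\sum_lx_l+r\sum_i(1-x_i)+\sum_{l,i}(x_l-x_i)_+$.

On constant vectors, $F(s\mathbf 1)=D+\psi(s)$. Since $c_1\ge2$, the function $F(x)-\sum_{l,i}(x_l-x_i)_+$ is convex and symmetric. Averaging over permutations therefore yields, for $q\ge1$,

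$$F(x)\ge D+\psi(\bar x)+\sum_{l,i}(x_l-x_i)_+,\qquad\bar x\triangleq\frac1q\sum_lx_l. \tag{9}$$

Thus $F$ is minimized only by vectors that treat all surplus states alike.

### C. Small-Error Analysis

We can now state the main theorem.

**Theorem 1.** *For the regression model of Section II,*

$$\lambda=\frac12\Big(D+\min_{0\le s\le1}\psi(s)\Big). \tag{10}$$

*The multiplicity is $m=2$ if $n>r$ and the minimum is attained at more than one point, and $m=1$ otherwise.*

*Proof:* We use five lemmas, proved in the appendix. The first three cover the set $\{K\le\varepsilon^2\}$ by transformed boxes. The last two show that this cover loses only a constant factor.

**Lemma 1.** *Consider the automata over $\Sigma$ with $M$ states whose entries lie in a fixed bounded set. There is a constant $C$ such that, for each of them, the absolutely convex hull $Z$ of the states of all trees of height at most $M$ satisfies*

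$$T_\sigma(Z,\dots,Z)\subset CZ\qquad\text{for all }\sigma.$$

*Proof:* See Appendix A. $\square$

The constant is uniform even where $Z$ degenerates to a lower dimension. We apply the lemma to the model and the target running side by side.

**Lemma 2.** *There are a constant $C$ and a compact set $\mathcal G\subset GL_n$ with the following property. Let $\varepsilon=2^{-L}$ with $L$ a large integer. If $w\in W$ and $\|y_w(t)-y^0(t)\|\le\varepsilon$ for all trees of height at most $n+r$, then*

$$w\in\mathcal G\cdot\mathcal B_C(\varepsilon,x)\quad\text{for some }x\in\{0,1/L,\dots,1\}^q.$$

*Proof:* See Appendix B. $\square$

**Lemma 3.** *For every $C$ there is $C'$ such that, whenever $|X_{li}|\le\gamma_{li}/(2n)$ for all $l,i$, both $I+X$ and $(I+X)^{-1}$ map $\mathcal B_C(\varepsilon,x)$ into $\mathcal B_{C'}(\varepsilon,x)$.*

*Proof:* See Appendix C. $\square$

Lemma 3 says that many changes of basis give essentially the same box. This accounts for the denominator in (7).

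**Lemma 4.** *Let $0<c\le1$ and $w\in\mathcal B_c(\varepsilon,x)$. There are automata $w'$ and $w''$, each entrywise within $c$ of $w^*$, such that*

$$y_{w'}=y_w,\qquad y_{w''}=y^0,\qquad\max_\eta|w'_\eta-w''_\eta|\le c\varepsilon.$$

*Proof:* See Appendix D. $\square$

For the last lemma, let $\mathfrak g$ be the space of $n\times n$ matrices whose surplus-by-surplus block is zero. Its remaining blocks are $X^{00}$ (true to true), $X^{10}$ (true to surplus) and $X^{01}$ (surplus to true). We also single out three disjoint classes of entries of an automaton:

- $E^{00}$: entries whose state indices are all true, including those of $\Omega$;
- $E^{10}$: entries of $T$ with a surplus output index and only true arguments;
- $E^{01}$: entries of $T$ with a true output index and exactly one surplus argument, together with the surplus columns of $\Omega$.

**Lemma 5.** *The derivative of $X\mapsto(I+X)\cdot w^*$ at zero maps each of the blocks $X^{00}$, $X^{10}$, $X^{01}$ injectively into the coordinate space of the class with the same superscript.*

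*Proof:* See Appendix E. $\square$

With these lemmas we bound $V(\varepsilon)$ from both sides. Write $F_{\min}=D+\min\psi$. By monotonicity it suffices to consider $\varepsilon=2^{-L}$. Replacing $\varepsilon$ by a constant multiple does not affect (3).

*Upper bound.* Let $\mathcal G'$ be the compact set of all products $g(I+X)$ with $g\in\mathcal G$ and $|X_{li}|\le1/(2n)$.

Suppose that $w\in g\cdot\mathcal B_C(\varepsilon,x)$ with $g\in\mathcal G$. By Lemma 3, $w\in h\cdot\mathcal B_{C'}(\varepsilon,x)$ for every $h=g(I+X)$ with $|X_{li}|\le\gamma_{li}/(2n)$. These matrices $h$ form a subset of $\mathcal G'$ of Lebesgue measure $\gtrsim\prod\gamma_{li}$.

Each $h\in\mathcal G'$ acts linearly on the parameter space with bounded determinant. Fubini's theorem therefore gives

$$\operatorname{vol}(\mathcal G\cdot\mathcal B_C)\prod_{l,i}\gamma_{li}\lesssim\int_{\mathcal G'}\operatorname{vol}(h\cdot\mathcal B_{C'})\,dh\lesssim\prod_\eta\delta_\eta. \tag{11}$$

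Combining (2), (7), (11) and Lemma 2,

$$V(\varepsilon)\lesssim\sum_{x\in\{0,1/L,\dots,1\}^q}2^{-LF(x)}. \tag{12}$$

Let $\mathcal M$ be the set of minimizers of $F$. By (9), it is a point when $m=1$ and a segment of the diagonal when $m=2$. Since $\psi$ is convex and piecewise linear, (9) also gives $F(x)-F_{\min}\gtrsim\operatorname{dist}(x,\mathcal M)$.

The terms of (12) thus decay exponentially in the distance from the integer vector $Lx$ to $L\mathcal M$. Summing them gives

$$V(\varepsilon)\lesssim\varepsilon^{F_{\min}}L^{m-1}.$$

*Lower bound.* By Lemma 5 we can select $r^2$ entries of $E^{00}$, $rq$ entries of $E^{10}$ and $rq$ entries of $E^{01}$ so that the derivative in that lemma, followed by projection on the selected entries, is bijective. Let $\mathcal S$ be the affine space on which the selected entries agree with those of $w^*$.

The map

$$\mathfrak g\times\mathcal S\ni(X,w)\longmapsto(I+X)\cdot w$$

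is then a local diffeomorphism at $(0,w^*)$, and $K((I+X)\cdot w)=K(w)$. Hence, for a small fixed neighborhood $\mathcal N$ of $w^*$,

$$V(\varepsilon)\gtrsim\operatorname{vol}_{\mathcal S}\{w\in\mathcal S\cap\mathcal N:\ K(w)\le\varepsilon^2\}. \tag{13}$$

Fix $c>0$ so small that every box $\mathcal B_c$ lies in $\mathcal N$. Each $y_w(t)$ is a polynomial in $w$, so Lemma 4 and (2) give $K\lesssim\varepsilon^2$ on these boxes.

Take $x=s\mathbf 1$. The entries of $E^{00}$, $E^{10}$ and $E^{01}$ have widths $\varepsilon$, $\varepsilon^s$ and $\varepsilon^{1-s}$, respectively. These are also the widths $\gamma_{li}$ of the corresponding blocks, while $\gamma_{li}=1$ on the remaining block. So the product of the widths of the selected entries equals $\prod\gamma_{li}$, and by (7)

$$\operatorname{vol}_{\mathcal S}\big(\mathcal S\cap\mathcal B_c(\varepsilon,s\mathbf 1)\big)\asymp\varepsilon^{D+\psi(s)}. \tag{14}$$

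Choosing a minimizer $s$ completes the proof when $m=1$.

When $m=2$, there are $\asymp L$ minimizers $s$ that are multiples of $1/L$. The class $E^{10}$ has $qc_0-qr=qA\ge1$ unselected entries. Fix one of them, $\eta_0$, and note that $w^*_{\eta_0}=0$. In each set in (14), keep only the half on which

$$c\varepsilon^s/2<|w_{\eta_0}|\le c\varepsilon^s.$$

These halves are disjoint for different multiples $s$ of $1/L$. Their total volume is $\asymp L\varepsilon^{F_{\min}}$, and (13) completes the proof. $\square$

### D. Strings and Binary Trees

The minimum in (10) is attained at $s=0$ or at some $s=1/j$, where $j$ is at most the largest arity. Two cases are of particular interest.

For strings over $k\ge2$ letters with $k_0$ initial vectors, $\kappa(z)=k_0+kz$ and $\psi$ is linear. We obtain

$$2\lambda=(k-1)rn+(k_0+p)r+(n-r)\min(k_0,p), \tag{15}$$

with $m=2$ exactly when $n>r$ and $k_0=p$.

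For binary trees with $k_0$ leaf symbols, $\kappa(z)=k_0+z^2$. Then $A=r^2-r+k_0$, $B=2r^2-r+p$, and

$$2\lambda=r^3-r^2+(k_0+p)r+q\min\Big\{A,\ \frac{A+B}2,\ B+rq\Big\}, \tag{16}$$

with $m=2$ exactly when $q\ge1$ and $A-B\in\{0,2rq\}$.

More generally, suppose some arity is at least two and $q>(A-B)/(2rc_2)$. Then $\psi$ decreases on $[0,1/2]$, so that

$$\min\psi=q\min\{A,(A+B)/2\}.$$

Thus $\lambda$ is eventually linear in $n$ for every alphabet, whereas the number of parameters is $n\kappa(n)+np$.

An interior minimizer has no counterpart among the exact solutions, as the next result shows.

**Corollary 1.** *Suppose that $n>r$ and $\min\psi<\min\{\psi(0),\psi(1)\}$. Then $2\lambda$ is strictly smaller than the codimension of $\{w:y_w=y^0\}$.*

*Proof:* See Appendix F. $\square$

For binary trees, the hypothesis holds whenever $0<A-B<2rq$.

## IV. STOCHASTIC GRAMMARS AND HIDDEN MARKOV MODELS

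We next turn to generative models, whose parameters are nonnegative and normalized.

A *stochastic grammar* with $n$ states draws the state of the root from a probability vector $\Omega$. A node in state $l$ receives the label $\sigma$, and its children receive the states $i_1,\dots,i_d$, with probability $T_\sigma(e_{i_1},\dots,e_{i_d})_l$. The normalization is

$$\sum_{\sigma\in\Sigma}T_\sigma(\mathbf 1,\dots,\mathbf 1)=\mathbf 1,\qquad\Omega\mathbf 1=1. \tag{17}$$

The states are hidden. One observation consists of the first $H$ generations of the labeled tree. The alphabet need not contain leaves. With $k$ unary symbols only, the model is the edge-emitting hidden Markov model, observed through independent words of length $H$.

Add a new leaf $*$ with $T_*=\mathbf 1$. For a tree $t$ over $\Sigma\cup\{*\}$, the output $y_w(t)$ is the probability that the generated tree agrees with $t$ at all nodes not labeled $*$.

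We assume that the true grammar has $r\le n$ states, that all its probabilities are positive, and that it is minimal as a weighted automaton over $\Sigma\cup\{*\}$. We call it subcritical if its mean offspring matrix has spectral radius below one. The prior density is bounded above and away from zero on the polytope of all $n$-state grammars.

**Theorem 2.** *Let $n+r\le H<\infty$, or let $H=\infty$ and the true grammar be subcritical. Define $D$ and $\psi$ by (4) and (5), using the alphabet $\Sigma$ without $*$ and $p=1$. Then*

$$\lambda=\frac12\Big(D-1+\min_{0\le s\le1}\psi(s)\Big), \tag{18}$$

*and $m$ is as in Theorem 1.*

*Proof:* We run the proof of Theorem 1 over $\Sigma\cup\{*\}$, inside the affine space of normalized automata.

*1) The base point.* Partition the $n$ states into $r$ nonempty classes. Let $J_0$ be the $n\times r$ membership matrix, and let $P_0$ be the $r\times n$ matrix that averages over each class. Then $P_0J_0=I$, and both matrices map $\mathbf 1$ to $\mathbf 1$.

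The grammar

$$T_\sigma=J_0T^0_\sigma(P_0\cdot,\dots,P_0\cdot),\qquad\Omega=\Omega^0P_0 \tag{19}$$

computes $y^0$ and has positive entries. It is therefore an interior point of the polytope.

Choose $g_r\in GL_r$ with $g_r\mathbf 1=e_1$. As a new basis of $\mathbb R^n$, take the columns of $J_0g_r^{-1}$ followed by a basis of $\ker P_0$. The first basis vector is $\mathbf 1$. In this basis, (19) becomes $(g_r\cdot w^0)\oplus0$. We rename $g_r\cdot w^0$ as $w^0$, so that (19) is $w^*$.

The normalized automata now form the affine space

$$\mathcal A=\Big\{T_*=e_1,\quad\sum_{\sigma\in\Sigma}T_\sigma(e_1,\dots,e_1)=e_1,\quad\Omega e_1=1\Big\}.$$

It is preserved by the group $G_1=\{g:ge_1=e_1\}$.

*2) Volumes.* Fix $\sigma_0\in\Sigma$. Coordinates on $\mathcal A$ are obtained by dropping the columns $T_*$ and $T_{\sigma_0}(e_1,\dots,e_1)$ and the entry $\Omega e_1$.

Each dropped entry is either constant or an affine function of retained entries of the same width. Hence $\operatorname{vol}_{\mathcal A}(\mathcal A\cap\mathcal B_C)$ is comparable to the product of the retained widths. Coordinates on $G_1$ are obtained by dropping the first column.

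Each of the three dropped columns has total exponent $r+\sum_lx_l$, and $\Omega e_1$ has exponent one. Adding the leaf $*$ raises (8) by $r+\sum_lx_l$. Thus, with $F$ computed for $\Sigma$, the exponent in (7) becomes

$$F(x)+(1-2+1)\Big(r+\sum_lx_l\Big)-1=F(x)-1.$$

*3) Upper bound.* If $t$ has height at most $n+r$, then $y_w(t)$ is the probability of an observable event. Pinsker's inequality gives $|y_w(t)-y^0(t)|\le\sqrt{K(w)/2}$, so Lemma 2 applies.

In the proof of that lemma, choose $t_1=*$. The resulting matrix $g$ then has first column $e_1$, so it lies in $G_1$. The averaging in (11) can be done in $G_1$ and $\mathcal A$, and gives (12) with $F-1$ in place of $F$.

*4) Lower bound.* Restrict $\mathfrak g$ to matrices with zero first column. By Lemma 5, the derivative remains injective on each block, and its image is now tangent to $\mathcal A$. We can therefore select $r(r-1)$, $q(r-1)$ and $qr$ retained entries from the three classes.

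This gives (13), and (14) with its exponent lowered by one. The class $E^{10}$ still has $q(c_0-1)-q(r-1)=qA$ retained entries that are not selected, so the argument for $m=2$ is unchanged.

It remains to check that $K\lesssim\varepsilon^2$ on $\mathcal A\cap\mathcal B_c$ for small $c$. Express the automata $w'$ and $w''$ of Lemma 4 in the original basis. Both are close to the positive point (19), so the ratios of their corresponding entries lie between $e^{-C\varepsilon}$ and $e^{C\varepsilon}$.

For a tree with $|t|$ nodes, $y_w(t)$ is a homogeneous polynomial of degree $|t|+1$ with nonnegative coefficients. It follows that

$$\ell(t)\triangleq\log\frac{y_w(t)}{y^0(t)}\quad\text{satisfies}\quad|\ell(t)|\le C\varepsilon|t|.$$

Identify an observation with a finite tree, placing $*$ at the cut when $H<\infty$. The probabilities $y_w(t)$ of these trees sum to one. For $H=\infty$, this holds because the mean matrix of (19) has the same spectral radius as that of the truth, so all nearby grammars are subcritical.

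Taking expectations under the truth,

$$K(w)=\mathbb E[e^\ell-1-\ell]\le\mathbb E[\ell^2e^{|\ell|}]\le C\varepsilon^2\,\mathbb E[|t|^2e^{C\varepsilon|t|}]\lesssim\varepsilon^2.$$

For $H<\infty$, the last step holds because $|t|$ is bounded. For $H=\infty$, it uses the standard fact that the total size of a subcritical finite-type branching process with bounded offspring has a finite exponential moment. $\square$

For the edge-emitting hidden Markov model, $\kappa(z)=kz$, so $A=(k-1)r$ and $B=A+1$. Theorem 2 gives

$$\lambda=\frac{(k-1)rn+r-1}{2},\qquad m=1. \tag{20}$$

For grammars in Chomsky normal form, $\lambda$ is the value in (16) with $p=1$, lowered by $1/2$.

We finally record the consequence for model comparison. It is an instance of Watanabe's expansion [6], and it has a short direct proof here.

**Corollary 2.** *In the setting of Theorem 1, or of Theorem 2 with $H<\infty$, let $Z_N$ be the marginal likelihood of $N$ independent observations, and let $\ell_N(y^0)$ be their true log-likelihood. Then*

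$$\log Z_N=\ell_N(y^0)-\lambda\log N+(m-1)\log\log N+O_p(1). \tag{21}$$

*Proof:* The likelihood depends on $w$ through a finite vector $y$ of Gaussian means or multinomial probabilities. Its empirical counterpart $\hat y$ satisfies $N\|\hat y-y^0\|^2=O_p(1)$.

With probability tending to one, the log-likelihood lost by using $y$ in place of $\hat y$ is $\gtrsim N\|y-\hat y\|^2$ for all $y$, and is $\lesssim N\|y-\hat y\|^2$ for $y$ near $y^0$. Hence

$$C^{-1}N\|y-y^0\|^2-O_p(1)\le\ell_N(y^0)-\ell_N(y)\le CN\|y-y^0\|^2+O_p(1).$$

The left inequality holds uniformly in $y$, and the right one holds uniformly near $y^0$.

Near $y^0$ we have $K\asymp\|y-y^0\|^2$. By (3), the prior integral of $e^{-aN\|y_w-y^0\|^2}$ is therefore $\asymp N^{-\lambda}(\log N)^{m-1}$ for each fixed $a>0$. The same holds when the integral is restricted to $y_w$ near $y^0$. This proves (21). $\square$

Since $A,B\ge1$, the coefficient $\lambda$ increases strictly with $n$. The Bayes factor of an overfitted order against the true order thus tends to zero, at the polynomial rate given by (21).

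## V. NUMERICAL RESULTS

Table I evaluates (18) for a grammar in Chomsky normal form with 20 terminal symbols and $r=2$ true states. Here $D-1=45$, $A=22$ and $B=7$. The model has $n^3+20n-1$ free parameters, which is the number that BIC uses in place of $2\lambda$. In every column, $m=1$.

TABLE I
LEARNING COEFFICIENT OF AN OVERFITTED BINARY GRAMMAR

| Number of states $n$ | 2 | 3 | 4 | 5 | 6 | 10 | 20 |
|---|---|---|---|---|---|---|---|
| Free parameters | 47 | 86 | 143 | 224 | 335 | 1199 | 8399 |
| $2\lambda$ | 45 | 54 | 67 | 84 | 103 | 161 | 306 |
| Minimizer $s$ | – | 0 | 0 | 0 | 1/2 | 1/2 | 1/2 |

Up to $n=5$, the cheapest option is to leave the surplus states reachable and hide them from the output. From $n=6$ on, they are both reached and read at scale $\sqrt\varepsilon$, and each further state adds $29/2$ to $2\lambda$.

The reason for the switch is visible in (5). At $s=1/2$, a product of two surplus coordinates is already of order $\varepsilon$. The $rq^2$ entries that combine two surplus states into a true one are then unconstrained.

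## VI. DISCUSSIONS

The condition $\sum_\sigma d_\sigma\ge2$ is used in (9), where it forces all surplus states to share one scale. It excludes the case of a single unary symbol, which is the classical linear state-space model.

Our results concern models in which every transition is a free parameter, apart from normalization. They do not cover hidden Markov models in which emissions and transitions are conditionally independent, since these form a nonlinear submodel. Nor do they cover grammars with prescribed zero rules, or grammars observed only through unparsed sentences. Priors that vanish or diverge on the boundary of the polytope may also change the answer in Theorem 2.

## VII. CONCLUSIONS

We have determined the learning coefficient and its multiplicity for overparametrized weighted automata on strings and trees, and for their stochastic counterparts. An invariant convex body reduces the problem to a convex minimization over the scales of the surplus states, and symmetry reduces it further to one variable. The resulting formulas give the marginal likelihood up to a factor that is bounded in probability. They show that the Bayesian cost of additional states is eventually linear, and that for trees it need not be given by the codimension of the true parameters.

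## APPENDIX

### A. Proof of Lemma 1:

We first note a fact about spans. In an automaton with $\rho$ states, the span of the states of trees of height at most $h$ increases strictly with $h$ until it stabilizes. Hence trees of height at most $\rho$ already span all reachable states.

Now regard each $v_w(t)$ as an element of $\mathbb R[w]^M$. By Hilbert's basis theorem, the submodule generated by all these elements is generated by those of height at most some $H_1\ge M$. Let $Z'$ be the absolutely convex hull of the corresponding states.

Every state of height at most $H_1+1$ is a combination of these generators with polynomial coefficients. The coefficients are bounded on bounded sets of parameters. By multilinearity,

$$T_\sigma(Z',\dots,Z')\subset CZ'. \tag{22}$$

Since $Z\subset Z'$, it remains to prove $Z'\subset CZ$ with a uniform constant.

Suppose this fails along a sequence $w_\nu$, with the required constant tending to infinity. For each $\nu$, choose among the generators of $Z'$ a basis of their span that has maximal volume. After passing to a subsequence, this basis comes from fixed trees $\tau_1,\dots,\tau_\rho$, with $1\le\rho\le M$. By Cramer's rule, every element of $Z'$ has coordinates of modulus at most one in this basis.

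By (22), the span is invariant under the maps $T_\sigma$, and their restrictions have bounded entries in this basis. Along a further subsequence they converge to an automaton with $\rho$ states, in which $\tau_i$ has state $e_i$.

The reachable states of the limit span $\mathbb R^\rho$. By the fact above, some $\rho$ trees of height at most $\rho$ give a basis. For large $\nu$, the coordinate matrix of the states of these same trees has a uniformly bounded inverse. Hence $Z'\subset CZ$ along the subsequence, which is a contradiction. $\square$

### B. Proof of Lemma 2:

*Step 1: the joint automaton.* Run $w$ and $w^0$ in parallel. This gives an automaton with $n+r$ states, in which $t$ has state $z(t)=(v_w(t),v^0(t))$.

Let $Z$ be the absolutely convex hull of the $z(t)$ of height at most $n+r$. It is uniformly bounded. By Lemma 1, the joint transitions map $Z\times\dots\times Z$ into $CZ$.

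By induction, $z(t)\in CZ$ for each fixed tree, and the joint map of each fixed context sends $Z$ into $CZ$. The hypothesis gives

$$\|\Omega u-\Omega^0\xi\|\le\varepsilon\qquad\text{for }(u,\xi)\in Z. \tag{23}$$

By (R), we can fix trees $t_1,\dots,t_r$ whose true states form a basis. Define $J:\mathbb R^r\to\mathbb R^n$ by $Jv^0(t_i)=v_w(t_i)$. Then $\|J\|\le C$, and $(J\xi,\xi)\in CZ$ for $\|\xi\|\le1$.

Put

$$U_0\triangleq\{u:(u,0)\in Z\},\qquad U\triangleq U_0+\{u\in\mathbb R^n:\|u\|\le\varepsilon\}.$$

The following three properties hold:

- **(i)** $T_\sigma(J\xi_1,\dots,J\xi_d)-JT^0_\sigma(\xi_1,\dots,\xi_d)\in CU$ whenever all $\|\xi_j\|\le1$.
- **(ii)** $T_\sigma(u_1,\dots,u_d)\in CU$ if each $u_j$ lies in $U$ or equals $J\xi$ with $\|\xi\|\le1$, and at least one $u_j$ lies in $U$.
- **(iii)** $\|\Omega J-\Omega^0\|\le C\varepsilon$, and $\|\Omega u\|\le C\varepsilon$ on $U$.

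For (i), subtract two elements of $CZ$ that have the same second component. For (ii) with $U_0$ in place of $U$, the second component of the joint transition vanishes because one of its arguments does. Passing from $U_0$ to $U$ adds only terms of norm $O(\varepsilon)$, which lie in $CU$. Property (iii) follows from (23).

*Step 2: a left inverse of $J$.* By (O), there are fixed contexts $c_1,\dots,c_k$ and fixed matrices $R_j$ with $\sum_jR_j\Omega^0\Gamma^0_{c_j}=I_r$. Set

$$P\triangleq\sum_jR_j\,\Omega\,\Gamma_{w,c_j}.$$

Then $\|P\|\le C$. Applying (23) after each context gives $\|Pu-\xi\|\le C\varepsilon$ for $(u,\xi)\in Z$. In particular,

$$\|PJ-I\|\le C\varepsilon,\qquad\|Pu\|\le C\varepsilon\quad(u\in U).$$

For small $\varepsilon$ we may replace $P$ by $(PJ)^{-1}P$. This makes $PJ=I$ and preserves the bounds.

Let $\Pi=I-JP$ be the projection on $\ker P$. Since $U$ contains the ball of radius $\varepsilon$, we have $\Pi U\subset C(U\cap\ker P)$.

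*Step 3: the basis.* The set $U\cap\ker P$ is a symmetric convex body in the $q$-dimensional space $\ker P$. It lies between the balls of radii $\varepsilon$ and $C$.

By John's theorem [19], it contains an ellipsoid and is contained in $\sqrt q$ times that ellipsoid. Let $g_{r+1},\dots,g_n$ be orthonormal principal axes. Up to constant factors, the semi-axes are $\varepsilon^{x_i}$ for some $x_i\in\{0,1/L,\dots,1\}$.

Let $g$ have columns $g_i=Je_i$ for true $i$, followed by these axes. The coordinates of $g^{-1}u$ are $Pu$ and the numbers $\langle\Pi u,g_i\rangle$. So both $g$ and $g^{-1}$ are uniformly bounded, and $g$ lies in a fixed compact set $\mathcal G\subset GL_n$. Moreover,

$$a_ig_i\in CU\quad(i\text{ surplus}),\qquad|(g^{-1}u)_l|\le Cb_l\quad(u\in U,\ 1\le l\le n). \tag{24}$$

*Step 4: the entries.* The entries of $g^{-1}\cdot w$ are $(g^{-1}T_\sigma(g_{i_1},\dots,g_{i_d}))_l$ and the entries of $\Omega g_i$. All of them are bounded.

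If all arguments are true, then (i) and (24) show that the entry differs from that of $w^*$ by at most $Cb_l$.

If some argument is surplus, the entry of $w^*$ is zero. Applying (ii) to the vectors $a_{i_j}g_{i_j}$ bounds the entry of $g^{-1}\cdot w$ by $Cb_l/(a_{i_1}\cdots a_{i_d})$.

Finally, (iii) and (24) give $\|\Omega g_i-\Omega^*e_i\|\le C\varepsilon/a_i$. Together these bounds say that $g^{-1}\cdot w\in\mathcal B_C(\varepsilon,x)$. $\square$

### C. Proof of Lemma 3:

Since $b_j\le a_j$, we have $\gamma_{lj}\gamma_{ji}\le\gamma_{li}$. The Neumann series then gives $(I+X)^{-1}=I+X'$ with $|X'_{li}|\le\gamma_{li}$.

It therefore suffices to treat a matrix $g$ such that the entries of both $g-I$ and $g^{-1}-I$ are bounded by the $\gamma_{li}$. For such a matrix,

$$|g_{ll'}|\le2\min\{1,b_l/b_{l'}\},\qquad|(g^{-1})_{i'i}|\le2\min\{1,a_{i'}/a_i\}. \tag{25}$$

The action is linear, so

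$$g\cdot w-w^*=g\cdot(w-w^*)+(g\cdot w^*-w^*).$$

Consider the transition entry with output index $l$ and arguments $i_1,\dots,i_d$. In the first summand, it is a sum of terms

$$g_{ll'}\,(T_\sigma-T^*_\sigma)(e_{i'_1},\dots,e_{i'_d})_{l'}\prod_j(g^{-1})_{i'_ji_j}.$$

By (6) and (25), each term is $O(1)$ and also $O(b_l/\prod_ja_{i_j})$.

In the second summand, all primed indices are true. Each term is bounded and contains a factor from $g-I$ or from $g^{-1}-I$. There are two cases.

- A factor $(g-I)_{ll'}$ is at most $b_l$ in modulus, because $a_{l'}=1$.
- If there is no such factor, then $l=l'$ is true and $b_l=\varepsilon$. Some factor $(g^{-1}-I)_{i'_ji_j}$ is then at most $\varepsilon/a_{i_j}$ in modulus.

In both cases the term is $O(b_l/\prod_ja_{i_j})$.

For $\Omega$, the same two summands consist of terms of size $O((\varepsilon/a_{i'})(a_{i'}/a_i))$ and $O(\varepsilon/a_i)$, respectively. Hence every entry of $g\cdot w-w^*$ is $O(\delta_\eta)$. $\square$

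### D. Proof of Lemma 4:

Let $h=\operatorname{diag}(a_1,\dots,a_n)$ and $w'=h^{-1}\cdot w$, so that $y_{w'}=y_w$. This operation multiplies a transition entry by $a_{i_1}\cdots a_{i_d}/a_l$, and multiplies $\Omega e_i$ by $a_i$. It fixes $w^*$.

By (6), the transition entries of $w'-w^*$ are at most $cb_l/a_l$ in modulus. This bound is $c\varepsilon$ for true $l$ and $c$ for surplus $l$. The entries of $\Omega'-\Omega^*$ are at most $c\varepsilon$ in modulus.

Obtain $w''$ from $w'$ by resetting the output map, and all transition entries with a true output index, to their values in $w^*$. The distance bounds follow.

In $w''$, the true coordinates evolve exactly as in $w^0$, whatever the surplus coordinates are. The output reads only the true coordinates. Hence $y_{w''}=y^0$. $\square$

### E. Proof of Lemma 5:

The derivative in the direction $X$ has components

$$XT^*_\sigma(u_1,\dots,u_d)-\sum_jT^*_\sigma(u_1,\dots,Xu_j,\dots,u_d),\qquad-\Omega^*X.$$

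The automaton $w^*$ vanishes on surplus arguments and produces only true coordinates. So each block of $X$ affects only the stated class of entries.

If the derivative along $X^{00}$ vanishes, induction on $t$ gives $X^{00}v^0(t)=0$. By (R), $X^{00}=0$.

The derivative along $X^{10}$ consists of the maps $X^{10}T^0_\sigma$. If they vanish, then $X^{10}v^0(t)=0$ for all $t$. Again (R) gives $X^{10}=0$.

Suppose the derivative along $X^{01}$ vanishes, and let $\xi$ lie in the range of $X^{01}$. Then $\Omega^0\xi=0$, and every $T^0_\sigma$ vanishes when one of its arguments is $\xi$. Thus $\Omega^0\Gamma^0_c\xi=0$ for every context, and (O) gives $\xi=0$. $\square$

### F. Proof of Corollary 1:

For $x\in\{0,1\}^q$, every width is either $1$ or $\varepsilon$. Let $\mathcal L_x$ be the affine space on which all entries of width $\varepsilon$ agree with those of $w^*$.

Suppose that $y_w=y^0$. Repeat Steps 1 and 2 of Appendix B with $\varepsilon=0$, replacing $Z$ by the linear span of all $z(t)$. Then $U_0$ is a subspace of $\ker P$, properties (i) and (ii) hold with $U_0$ in place of $CU$, and

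$$PJ=I,\qquad\Omega J=\Omega^0,\qquad\Omega U_0=0.$$

Form $g$ from the columns of $J$, a basis of $U_0$, and further vectors completing a basis of $\ker P$. Set $x_i=0$ on the basis of $U_0$ and $x_i=1$ on the further vectors. As in Step 4, $g^{-1}\cdot w\in\mathcal L_x$. The set of true parameters is therefore contained in the finite union of the sets $GL_n\cdot\mathcal L_x$.

Letting $\varepsilon\to0$ in Lemma 3 shows that $\mathcal L_x$ is preserved by $I+X$ for every small $X$ that vanishes wherever $\gamma_{li}=\varepsilon$. So the action map on $GL_n\times\mathcal L_x$ has rank at most

$$\dim\mathcal L_x+\#\{(l,i):\gamma_{li}=\varepsilon\}$$

at every point. By (7), its image has codimension at least $F(x)$.

For the two constant vertices, $F(x)>2\lambda$ by hypothesis. For all other vertices, the same strict inequality follows from (9). $\square$
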